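\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}

\title{Global Existence for 2D Compressible Navier--Stokes Equations\\
with a Bulk Viscosity Threshold Determined by the Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

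\begin{document}
\maketitle

\begin{abstract}
For the two-dimensional periodic compressible Navier--Stokes equations with
vacuum allowed, we prove global existence of strong solutions under the single
condition
\[
\|\rho_0\|_{L^\infty}\,\cE_0\le c_0\,\mu\nu\big/\sqrt{\log(e\nu/\mu)} .
\]
Here $\cE_0$ is the initial energy, $\mu$ is the shear viscosity,
$\nu=2\mu+\lambda$, and $c_0$ depends only on the adiabatic exponent. No
derivative of the data enters the condition. It also gives global solutions for
initial velocities that merely have finite energy. These solutions have bounded
density at all positive times and decay exponentially. A vortex example shows
that, for keeping an initially constant density within a factor of two, the
condition is optimal up to the square root of the logarithm. The proof combines a
solution-dependent time weight with a Lagrangian estimate for the mass of strongly
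compressed particles.

\medskip\noindent\textbf{Keywords:} Compressible Navier--Stokes equations; Global
existence; Large bulk viscosity; Finite-energy data; Vacuum
\end{abstract}

\section{Introduction and main results}

On the torus $\T=\mathbb R^2/\mathbb Z^2$ we consider the barotropic system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u$. The pressure is $P=a\rho^\gamma$
with $a>0$ and $\gamma>1$. The viscosities are constants with $\mu>0$ and
$\mu+\lambda\ge0$, so that $\nu:=2\mu+\lambda\ge\mu$.

Global solutions near a constant state go back to Matsumura--Nishida \cite{MN}
and, for discontinuous data, to Hoff \cite{H}. Lions \cite{L} and
Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} constructed weak solutions for
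arbitrary finite energy; their regularity is unknown. Huang--Li--Xin \cite{HLX}
and Li--Xin \cite{LiXin} obtained classical solutions with vacuum when the energy
is small in terms of higher norms of the data. Recently Wen--Wu \cite{WW},
L\"u--Song \cite{LS} and Xu--Zhong \cite{XZ} found scaling-invariant smallness
conditions in the plane. Each of these three conditions contains
$\|\na u_0\|_{L^2}$.

Large energy can be treated when $\nu$ is large. Danchin--Mucha \cite{DM} proved
global existence on $\T$ for $\rho_0\in L^\infty$ and $u_0\in H^1$, with a
restriction on $\nu^{1/2}\|\dv u_0\|_{L^2}$. Pescatore--Violini \cite{PV} proved
uniqueness in their class. The work closest to ours is that of Lei--Xiong
\cite{LX}, who removed the restriction. They obtain a global solution for
$\nu\ge\nu_1$, where $\nu_1$ depends on the energy, on $\|\rho_0\|_{L^\infty}$ and
on $\|\na u_0\|_{L^2}$. Their $\nu_1$ is not explicit, and it contains Gr\"onwall
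factors exponential in the energy. Other domains are treated in
\cite{LX2,WWZ,LeiL}. To our knowledge, all available thresholds for constant
viscosities involve more of the velocity than its kinetic energy.

This paper removes the dependence on $\na u_0$, removes the assumption
$u_0\in H^1$, and makes the threshold almost linear in the energy.

We write $\int f=\bar f=\int_{\T}f\,dx$, $\|\cdot\|_q=\|\cdot\|_{L^q}$,
$\dot f=f_t+u\cdot\na f$, $\na^\perp=(-\partial_2,\partial_1)$, and
\[
\omega=\curl u=\na^\perp\cdot u,\qquad G=\nu\dv u-(P-\bar P).
\]
The mass $\bar\rho=\int\rho_0$ is assumed positive. We set
\[
\rho^*=\|\rho_0\|_\infty,\qquad
\cE(t)=\int\Big(\frac12\rho|u|^2+\frac{P(\rho)-P(\bar\rho)}{\gamma-1}\Big),
\qquad \cE_0=\cE(0).
\]
Thus $\cE_0$ is nonnegative and smaller than the total energy used in \cite{LX}.
The results are stated in terms of the dimensionless numbers
\[
\cR=\frac{\rho^*\cE_0}{\mu^2},\qquad
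\kappa=\frac{\nu/\mu}{\sqrt{\log(e\nu/\mu)}}\ge1,\qquad
\cM=\frac{\|\na u_0\|_2^2}{a(\rho^*)^{\gamma-1}} .
\]

\begin{definition}
A weak solution is a distributional solution of \eqref{ns} with
$u\in L^2_{\rm loc}([0,\infty);H^1)$ such that, for almost every $t$,
\begin{equation}\label{energy}
\cE(t)+\int_0^t\big(\mu\|\omega\|_2^2+\nu\|\dv u\|_2^2\big)ds\le\cE_0 .
\end{equation}
It is a strong solution if, for some $q>2$ and every $T<\infty$,
\begin{equation}\label{strong}
\begin{gathered}
\rho\in L^\infty(0,T;W^{1,q}),\qquad u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\qquad
\sqrt\rho\,u_t,\ \sqrt t\,\na u_t\in L^2(0,T;L^2).
\end{gathered}
\end{equation}
\end{definition}

\begin{theorem}\label{th1}
There are constants $c_0,C_0>0$, depending only on $\gamma$, with the following
property. Let $0\le\rho_0\in L^\infty$ and $\sqrt{\rho_0}\,u_0\in L^2$, and assume
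\begin{equation}\label{main}
\cR\le c_0\kappa,\qquad\text{that is,}\qquad
\rho^*\cE_0\le\frac{c_0\,\mu\nu}{\sqrt{\log(e\nu/\mu)}} .
\end{equation}
Then \eqref{ns} has a global weak solution with
$\rho\in C([0,\infty);L^{2\gamma})$,
\begin{equation}\label{rhob}
\rho(x,t)\le C_0\max\Big\{\rho^*,\Big(\frac{\nu}{at}\Big)^{1/\gamma}\Big\}
\qquad(t>0),
\end{equation}
and $u,G,\omega\in L^\infty(t_0,\infty;H^1)$ for every $t_0>0$. Moreover,
\begin{equation}\label{decay}
\|\rho-\bar\rho\|_2+\|\na u\|_2+\|\na G\|_2+\|\na\omega\|_2\le Ce^{-\alpha t/\nu}
\qquad(t\ge1),
\end{equation}
where $\alpha>0$ depends only on $a,\gamma,\mu,\rho^*,\bar\rho$, and $C$ depends
also on $\nu$.
\end{theorem}

\begin{theorem}\label{th2}
If in addition $u_0\in H^1$, the solution of Theorem \ref{th1} can be chosen so
that $u\in L^\infty(0,\infty;H^1)$ and
\begin{equation}\label{rhoH1}
\rho\le C_0\rho^*\exp\Big(C_0\kappa^{-1}\sqrt{\cR\log(e+\cM)}\Big)
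\quad\text{on }\T\times(0,\infty).
\end{equation}
If also
\begin{equation}\label{second}
\cR\log(e+\cM)\le c_0\kappa^2,
\end{equation}
then $\rho\le2\rho^*$. When $\rho_0$ is constant, \eqref{second} gives
$\rho^*/2\le\rho\le2\rho^*$.
\end{theorem}

\begin{theorem}\label{th3}
Assume \eqref{main}. If $0\le\rho_0\in W^{1,q}$ with $q>2$ and $u_0\in H^1$, then
\eqref{ns} has a unique global strong solution. If $\rho_0>0$ and $u_0$ are
smooth, this solution is smooth.
\end{theorem}

The last result shows that the product $\mu\nu$ in \eqref{main} has the right
order.

\begin{theorem}\label{th4}
There is $C_1=C_1(\gamma)$ such that, whenever $\nu\ge C_1\mu$, one can find a
constant density $\rho_0=\rho^*$ and a smooth $u_0$ with
\[
\rho^*\cE_0=C_1\mu\nu,\qquad \cM\le C(\gamma)\,\nu/\mu,
\]
for which no weak solution satisfies $\rho^*/2\le\rho\le2\rho^*$ on
$\T\times(0,\infty)$.
\end{theorem}

\begin{remark}
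Condition \eqref{main} holds as soon as
$\nu\ge C(\gamma)\mu\,\cR\sqrt{\log(e+\cR)}$. This replaces the number $\nu_1$ of
\cite[Theorems 1.1 and 1.3]{LX}. The norm $\|\na u_0\|_2$ is needed only for the
bound $\rho\le2\rho^*$, and it enters \eqref{second} through its logarithm.
\end{remark}

\begin{remark}
Since $\kappa\ge1$, condition \eqref{main} holds for \emph{every} admissible
$\lambda$ if $\rho^*\cE_0\le c_0\mu^2$. So small energy alone implies global
regularity, whatever the higher norms and the vacuum set may be.
\end{remark}

\begin{remark}
The data in Theorem \ref{th4} satisfy \eqref{second} when $\nu/\mu$ is large.
Hence, for the two-sided bound in Theorem \ref{th2}, condition \eqref{main} is
optimal up to the factor $\sqrt{\log(e\nu/\mu)}$. We have not been able to remove
this factor. Theorem \ref{th4} does not assert a loss of regularity, and global
regularity for arbitrary energy and fixed $\nu$ remains open. We do not claim
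uniqueness in Theorem \ref{th1}.
\end{remark}

Let us describe the proof. Along particle paths,
$\nu\,\dot\rho/\rho=-G-(P-\bar P)$, so the task is to control the time integral of
$G$. We start from Hoff's estimates \cite{H}, in the $\nu$-uniform form of
\cite{LX}, which uses the Jacobian structure as in Huang--Li \cite{HL}. Three
further steps are needed.

First, we replace the time weight $t$ by a weight $\tau$ that absorbs the
Gr\"onwall factor. The bound for $\int\|G\|_\infty dt$ then becomes linear in the
energy, up to a logarithm of Brezis--Wainger type \cite{BW}. This step is related
to the logarithmic energy estimates of Desjardins \cite{D}, and to those of
Fan--Jiang--Li--L\"u \cite{FJLL} and Li--Liang--Ye \cite{LLY} for
density-dependent bulk viscosity.

Second, the energy does not control $\int\|G\|_\infty dt$ near $t=0$, so we do not
assume an upper bound for the density. We show instead that the strongly
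compressed particles at time $t$ have mass much smaller than $t$. This is enough
for Hoff's estimates.

Third, a small lump of fluid isolated in vacuum could still be compressed as a
whole. To exclude this, we show that the compressed particles are also a small
fraction of the \emph{local} mass. The proof uses logarithmic cut-off functions
and a covering argument.

Section 2 collects auxiliary results. Section 3 contains the weighted estimates,
and Section 4 the bound for the density. The theorems are proved in Section 5.

\section{Preliminaries}

We first record the continuation principle.

\begin{lemma}\label{cont}
For smooth data with $\rho_0>0$, system \eqref{ns} has a unique smooth solution
with $\rho>0$ on a maximal interval $[0,T^*)$. It satisfies \eqref{energy} with
equality. Suppose that $T\le T^*$ is finite and
\begin{equation}\label{conth}
\sup_{t<T}\big(\|\rho\|_\infty+\|u\|_{H^1}+t\|\sqrt\rho\,\dot u\|_2^2\big)
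+\int_0^T\big(\|\sqrt\rho\,\dot u\|_2^2+t\|\na\dot u\|_2^2\big)dt\le C_* .
\end{equation}
Then $T<T^*$. The norms in \eqref{strong} are bounded in terms of $C_*$, $T$, $q$,
$\bar\rho$, $\|\rho_0\|_{W^{1,q}}$ and the coefficients.
\end{lemma}

Local existence is classical \cite{N}. The bounds are
\cite[Lemmas 4.2 and 4.3]{LX}, whose proofs use only \eqref{conth}. They give
$\na u\in L^1(0,T;L^\infty)$, so $\rho$ stays positive and higher regularity
propagates; see also \cite{HLX1}.

From now on $|x-z|$ is the distance on $\T$ induced by the maximum norm. The ball
$B(x,r)$ is thus a square, or the whole torus. We write $f_B$ for the mean of $f$
over $B$, and
\[
L(z)=\log^{1/2}(e+z),\qquad
\cB(u,w)=\dv u\,\dv w-\partial_iu^j\partial_jw^i .
\]
The function $m\mapsto\sqrt m\,L(z/m)$ is increasing for each $z\ge0$.

\begin{lemma}\label{basic}
For functions on $\T$,
\begin{gather}
\Big|\int f\,\cB(u,w)\Big|\le C\|\na f\|_2\|\na u\|_2\|\na w\|_2,\label{wente}\\
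\|f\|_4\le C\|f\|_2^{1/2}\|\na f_1\|_2^{1/2}+2\|f_2\|_4
\qquad\text{if } f=f_1+f_2,\ \bar f=0.\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
The form $\cB$ is a sum of two Jacobians, so \eqref{wente} is the Wente-type
inequality of \cite{CLMS}. For \eqref{interp}, write
$f=e^{s\Delta}f+(1-e^{s\Delta})f_1+(1-e^{s\Delta})f_2$. The three $L^4$ norms are
at most $Cs^{-1/4}\|f\|_2$, $Cs^{1/4}\|\na f_1\|_2$ and $2\|f_2\|_4$. Now optimize
over $s>0$.
\end{proof}

\begin{lemma}\label{weight}
Let $B=B(x,r)$, $v\in H^1(B)$, $w\ge0$ and $m>0$. The constants below depend only
on $C_*$.

{\rm(i)} Let $B'=B(x,r')$ with $r'\le r$. If $\int_Bw\le m\le C_*r'^2$ and
$\int_Bw^2\le C_*r^2$, then
\[
\int_Bw|v-v_{B'}|\le CmL(r^2/m)\|\na v\|_{L^2(B)} .
\]

{\rm(ii)} If $\int_B(w+w^4)\le C_*m$, then
\[
\int_B\frac{w|v|}{|x-z|}\,dz\le C\sqrt m\,\big(|v_B|+L(r^2/m)\|\na v\|_{L^2(B)}\big).
\]
\end{lemma}

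\begin{proof}
We use Trudinger's inequality
$\|v-v_B\|_{L^q(B)}\le C\sqrt q\,r^{2/q}\|\na v\|_{L^2(B)}$ for $q\ge2$. With
$q=2+\log(r/r')$ it gives $|v_B-v_{B'}|\le CL(r/r')\|\na v\|_{L^2(B)}$.

Now take $q=6\log(e+r^2/m)$, with conjugate exponent $q'$. In case (i),
interpolation gives $\|w\|_{L^{q'}(B)}\le Cm^{1-2/q}r^{2/q}$, and H\"older's
inequality concludes. In case (ii), for every $k\in[6,\infty]$,
\[
\big\|w/|x-\cdot|\big\|_{L^{k'}(B)}\le Cm^{1/2-1/k}.
\]
To see this, use $w^{k'}\le w+w^4$ where $|x-z|\ge\sqrt m$, and H\"older's
inequality with $\|w\|_{L^4(B)}\le Cm^{1/4}$ elsewhere. Apply this bound with
$k=\infty$ to $v_B$, and with $k=q$ to $v-v_B$.
\end{proof}

When $\mu=1$, the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\na G+\na^\perp\omega .
\end{equation}

\begin{lemma}\label{cauchy}
If \eqref{mom} holds, then for all $x\in\T$ and $r>0$,
\[
|G(x)|\le C\int_{B(x,r)}\frac{\rho|\dot u|}{|x-z|}\,dz+\frac Cr\|(G,\omega)\|_2 .
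\]
\end{lemma}

\begin{proof}
Equation \eqref{mom} says that
$2\bar\partial(G+i\omega)=\rho(\dot u^1+i\dot u^2)$. For $r\le1/2$, apply the
Cauchy--Pompeiu formula to $G+i\omega$ times a cut-off supported in $B(x,r)$. For
$r>1/2$, use $G=\Delta^{-1}\dv(\rho\dot u)$.
\end{proof}

\section{A Priori Estimates I: Time-Weighted Bounds}

In Sections 3 and 4 we take $\mu=1$, so that $\nu/\kappa=\sqrt{\log(e\nu)}$. We fix
\[
p=4\gamma,\qquad N=4e^{2\gamma},\qquad\eta=\frac1{16Ne^\gamma},\qquad
T_1=\frac{N\nu}a,\qquad b=\frac1{T_1}.
\]
We consider smooth data satisfying
\begin{equation}\label{data}
0<\rho_0\le1,\qquad\bar\rho\le\eta,\qquad0<E:=\cE_0\le\ep\kappa ,
\end{equation}
where $\ep=\ep(\gamma)$ is small. The constants $c,C$ depend only on $\gamma$, and
in particular not on $\ep$. Put
\[
K=e^{\kappa/\sqrt\ep},\qquad\ell(t)=K\sqrt t .
\]
We have $E\le\kappa\le\nu\le\kappa^2\le e^\kappa$. Hence, for small $\ep$, each of
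the finitely many factors $Ce^{C\kappa}$, $C\nu^C$, $C/\ep$ met below is at most
$K^{1/4}$. We use this without further comment.

Let $X(t,y)$ be the flow of $u$, and define
\[
Z(t,y)=\frac1\nu\int_0^t|G(X(s,y),s)|\,ds,\qquad
\fm(Y)=\int_Y\rho_0\,dy,\qquad\fm(y,r)=\fm(B(y,r)).
\]
The bootstrap hypotheses are
\begin{align}
&\int\rho_0\big(e^{pZ(t,y)}-e^p\big)_+dy\le K^{-5}Et,\label{B1}\\
&\int_{B(x,2\ell(t))}\rho_0\,e^{pZ(t,y)}dy\le2\,\fm(x,4\ell(t))
\quad\text{for all }x\in\T,\label{B2}\\
&\frac1\nu\int_0^t\bar P\,ds\le1.\label{B3}
\end{align}

\begin{proposition}\label{prop}
If $\ep$ is small enough and \eqref{data} holds, the smooth solution exists on
$[0,T_1]$. For $0<t\le T_1$ it satisfies \eqref{B1}--\eqref{B3} and
\begin{equation}\label{Pb}
P(\rho(x,t))\le2e^{2\gamma}\nu/t .
\end{equation}
In particular, $\rho\le1$ on $[T_1/2,T_1]$.
\end{proposition}

Until the proof of Proposition \ref{prop}, we assume that the solution is smooth
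on $[0,T]$ with $T\le T_1$, and that \eqref{B1}--\eqref{B3} hold on $(0,T]$.

The continuity equation and \eqref{B3} give
\begin{equation}\label{rhoZ}
\rho(X(t,y),t)\le\rho_0(y)\,e^{Z(t,y)+1}.
\end{equation}
Particles in $S_t=\{\rho(\cdot,t)>e^3\}$ therefore have $Z>2$, and \eqref{B1} yields
\begin{equation}\label{tail}
\int_{S_t}\rho^q\le C\zeta^4\quad(0\le q\le p),\qquad\text{where }\zeta^4:=K^{-5}Et .
\end{equation}
Integrating \eqref{B2} in $x$ gives $\int\rho_0e^{pZ}\le8\eta$. Hence
\begin{equation}\label{Pbar}
\int\rho^{p+1}\le C,\qquad\bar P\le8e^\gamma\eta a=\frac a{2N}.
\end{equation}
This already improves \eqref{B3} to the bound $1/2$. We write $v=\dot u$ and
\[
A_1^2=\|\omega\|_2^2+\nu^{-1}\|G\|_2^2+bE,\qquad
A_2=\|\sqrt\rho\,v\|_2,\qquad A_3=\|\na v\|_2 .
\]

\begin{lemma}\label{hoff}
There is a function $\tau$ on $[0,T]$ such that
\begin{equation}\label{tau}
e^{-C\kappa}t\le\tau(t)\le t,\qquad
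\int_0^T\Big(\frac1\tau-\frac1t\Big)dt\le C\kappa ,
\end{equation}
and such that, with $\cN^2=A_1^2+\tau A_2^2+\tau^2A_3^2$,
\begin{gather}
\sup_{[0,T]}\big(\tau A_1^2+\tau^2A_2^2\big)+\int_0^T\cN^2dt\le CE,\label{N}\\
\sup_{[0,T]}\big(A_1^2+\tau A_2^2\big)+\int_0^T\big(A_2^2+\tau A_3^2\big)dt
\le Ce^{C\kappa}A_1^2(0).\label{H1}
\end{gather}
Moreover, $\|\na u\|_2\le CA_1$ and $\|\na u\|_4\le Ce^{C\kappa}t^{-3/4}$.
\end{lemma}

\begin{proof}
Write $D=\dv u$, $\Pi=P-\bar P$ and $J=\cB(u,u)$, so that $\nu D=G+\Pi$.

\emph{Step 1: bounds at a fixed time.} Let
$H=(P(\rho)-P(\bar\rho)-P'(\bar\rho)(\rho-\bar\rho))/(\gamma-1)$. Then
$\int H\le E$ and $H\ge ca(\rho-\bar\rho)^2(\rho+\bar\rho)^{\gamma-2}$. Thus
$(P-P(\bar\rho))^2\le CaH$ outside $S_t$. On $S_t$ we use \eqref{tail} and
$at\le N\nu$. Together with $\bar P\le a=N\nu b$, this gives
\[
\|\Pi\|_2^2\le CaE\le C\nu bE,\qquad\|\Pi\|_4^4\le Ca^3E\le C\nu^3b^2A_1^2 .
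\]
Hence, by \eqref{energy},
\begin{equation}\label{A1}
\|\na u\|_2^2+\nu\|D\|_2^2\le CA_1^2,\qquad\int_0^TA_1^2\,dt\le CE .
\end{equation}

Split $G=\Delta^{-1}\dv(\rho v)=G_1+G_2$, where $G_2$ is generated by
$\rho v1_{S_t}$. Then $\|\na G_1\|_2\le CA_2$. By Sobolev's inequality and
\eqref{tail},
\[
\|G_2\|_4\le C\|\rho v1_{S_t}\|_{4/3}\le C\zeta A_2 .
\]
The same splitting applies to $\omega$. Put $V=A_1A_2+\zeta^2A_2^2+bA_1$. From
\eqref{interp} we get
\begin{equation}\label{V}
\|\omega\|_4^2+\nu^{-1/2}\|G\|_4^2+\nu^{-3/2}\|\Pi\|_4^2
+\nu^{1/2}\|D\|_4^2+\|\na u\|_4^2\le CV .
\end{equation}
Since $\dot\Pi=-\gamma PD+(\gamma-1)\overline{PD}$ and $P\le a+|\Pi|$,
\begin{equation}\label{Pidot}
\|\dot\Pi\|_2\le C\big(a\|D\|_2+\|\Pi\|_4\|D\|_4\big)\le C\sqrt\nu\,V .
\end{equation}
Applying \eqref{wente} to $G_1$ and H\"older's inequality to $G_2$, we obtain
\begin{equation}\label{GB}
\Big|\int G\,\cB(u,w)\Big|\le C\big(A_1A_2+\zeta A_2V^{1/2}\big)\|\na w\|_2
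\le CV\|\na w\|_2 .
\end{equation}

\emph{Step 2: differential inequalities.} Direct computation gives
\begin{equation}\label{ids}
\dv v=\frac{\dot G+\dot\Pi}\nu+D^2-J,\qquad\curl v=\dot\omega+\omega D,\qquad
\dot J+JD=2\cB(u,v).
\end{equation}
The last identity uses the Cayley--Hamilton theorem for $\na u$. Testing
\eqref{mom} with $2v$ and using Step 1, we find
\[
(A_1^2)'+2A_2^2=\int\Big(-\omega^2D+\frac{G^2D}\nu-\frac{2G\dot\Pi}\nu-2GD^2+2GJ\Big)
\le CA_1V .
\]

Next apply $\partial_t+\dv(u\,\cdot)$ to \eqref{mom} and test with $v$. We use
\[
(\partial_t+\dv(u\,\cdot))\partial_jf=\partial_j(\dot f+fD)-\partial_k(f\partial_ju^k)
\]
for $f=G$ and $f=\omega$. This gives
\[
\frac12(A_2^2)'\le-\int\dot G\dv v-\int G\,\cB(u,v)-\|\curl v\|_2^2
+C\|\na u\|_4^2A_3 .
\]
By \eqref{ids},
\[
-\int\dot G\dv v=-\frac{\|\dot G\|_2^2}\nu-\int\dot G\Big(\frac{\dot\Pi}\nu+D^2\Big)
+\Big(\int GJ\Big)'-2\int G\,\cB(u,v).
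\]
The second term on the right is at most $C\nu^{-1/2}\|\dot G\|_2V$. Also
$\|\dv v\|_2\le\nu^{-1}\|\dot G\|_2+CV$. With \eqref{GB} we conclude that
\[
\Big(A_2^2-2\int GJ\Big)'+cA_3^2\le CV^2 .
\]

Suppose for the moment that, for a small constant $c_1$,
\begin{equation}\label{inner}
\zeta^4A_1^2(t)+\int_0^t\zeta^4A_2^2\,ds\le c_1 .
\end{equation}
Then $CA_1V\le\frac12A_2^2+C'(A_1^2+b)A_1^2$. For a large constant $C_2$, the
quantity
\[
F=A_2^2-2\int GJ+C_2(A_1^2+b)A_1^2
\]
is therefore comparable to $A_2^2+(A_1^2+b)A_1^2$. For a large constant $C_3$, the
two inequalities above yield
\begin{equation}\label{sys}
(A_1^2)'+cF\le gA_1^2,\qquad F'+cA_3^2\le gF,\qquad
g:=C_3(A_1^2+b+\zeta^4A_2^2).
\end{equation}

\emph{Step 3: the weight.} Define $\tau$ by $\tau'=1-g\tau$ and $\tau(0)=0$. By
\eqref{A1} and \eqref{inner}, $\int g\,dt\le C(1+E)\le C\kappa$. This gives the
first part of \eqref{tau}. The second part follows from
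$(\log(\tau/t))'=1/\tau-1/t-g$. From \eqref{sys},
\[
(\tau A_1^2)'+c\tau F\le A_1^2,\qquad
(\tau^2F)'+c\tau^2A_3^2\le2\tau F,\qquad(\tau F)'+c\tau A_3^2\le F .
\]
The first two inequalities and \eqref{A1} give \eqref{N}. The third one, with
Gr\"onwall's lemma applied to \eqref{sys}, gives \eqref{H1}.

Since $\zeta^4\le K^{-4}E\tau$, the left side of \eqref{inner} is at most
$CK^{-4}E^2<c_1/2$. By continuity, \eqref{inner} holds on all of $[0,T]$. Finally,
\eqref{N} and $b\le1/\tau$ give $V\le C(1+E)\tau^{-3/2}$, and \eqref{V} then bounds
$\|\na u\|_4$.
\end{proof}

\begin{lemma}\label{flow}
For $y\in\T$, $t\le T$ and $r\ge\ell(t)$,
\[
X(t,B(y,r))\subset B(X(t,y),2r),\qquad B(X(t,y),r)\subset X(t,B(y,2r)).
\]
\end{lemma}

\begin{proof}
By Morrey's inequality, $|u(x)-u(z)|\le C\|\na u\|_4|x-z|^{1/2}$. Hence
\[
\big||X(t,y)-X(t,z)|^{1/2}-|y-z|^{1/2}\big|\le C\int_0^t\|\na u\|_4\,ds
\le\tfrac14\ell(t)^{1/2}.\qedhere
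\]
\end{proof}

Fix a particle $y$ and a time $t$, and write
\[
x=X(t,y),\qquad\ell=\ell(t),\qquad m_\ell=\fm(y,4\ell),\qquad v_\ell=v_{B(x,\ell)} .
\]
By \eqref{tail}, $\int_{B(x,r)}\rho^2\le Cr^2$ for $r\ge\ell$. So Lemma
\ref{weight}(i) gives the following. If $r\ge\ell$, $X(t,Y)\subset B(x,r)$ and
$\fm(Y)\le m\le64\ell^2$, then
\begin{equation}\label{osc}
\int_{X(t,Y)}\rho|v-v_\ell|\le CmL(r^2/m)\|\na v\|_{L^2(B(x,r))} .
\end{equation}
The choice $Y=B(y,4\ell)$, $r=8\ell$ yields
\begin{equation}\label{vl}
\sqrt{m_\ell}\,|v_\ell|\le\|\sqrt\rho\,v\|_{L^2(B(x,8\ell))}
+C\sqrt{m_\ell}\,L(\ell^2/m_\ell)A_3 .
\end{equation}
Also, by Lemma \ref{flow}, \eqref{rhoZ} and \eqref{B2},
\begin{equation}\label{size}
\int_{B(x,\ell)}(\rho+\rho^4)\le Cm_\ell .
\end{equation}

\begin{lemma}\label{Ginf}
We have $\|G\|_\infty\le C(\nu/\kappa)\,\cN/\sqrt\tau$. Consequently, for
$0<t_0<t\le T$,
\begin{equation}\label{clock}
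\frac1\nu\int_{t_0}^t\|G\|_\infty ds\le\frac C\kappa\sqrt{E\big(\kappa+\log(t/t_0)\big)},
\qquad
\frac1\nu\int_{\{\tau(s)\le s/2\}}\|G\|_\infty ds\le C\sqrt\ep .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cauchy} with $r=\sqrt{\nu\tau}\le\ell$. Its last term is at most
$CA_1/\sqrt\tau$. We split the integral according to the size of the density.

Let first $w=\rho1_{S_t^c}\le e^3$. By the Cauchy--Schwarz inequality, the region
$\sqrt\tau\le|x-z|<r$ contributes at most $CA_2\sqrt{\log\nu}$. On
$B=B(x,\sqrt\tau)$ put $m=\int_Bw\le C\tau$; we may assume $m>0$. Lemma
\ref{weight}(i) gives $\sqrt m|v_B|\le A_2+C\sqrt mL(\tau/m)A_3$. By Lemma
\ref{weight}(ii), the contribution of $B$ is at most $C(A_2+\sqrt\tau A_3)$.

Now let $w=\rho1_{S_t}$ and $m=\min\{m_\ell,\zeta^4\}$. By \eqref{tail} and
\eqref{size}, Lemma \ref{weight}(ii) applies on $B(x,\ell)$. With \eqref{vl}, it
bounds this part by $CA_2+C\sqrt mL(\ell^2/m)A_3$. Moreover,
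\[
\sqrt m\,L(\ell^2/m)\le C(m\ell^2)^{1/4}\le C(K^{-3}E)^{1/4}\sqrt t\le C\sqrt\tau .
\]
This proves the first assertion.

The bounds \eqref{clock} follow from the Cauchy--Schwarz inequality, \eqref{N} and
\eqref{tau}. For the second one, note that $1/\tau\le2(1/\tau-1/s)$ when
$\tau\le s/2$.
\end{proof}

\section{A Priori Estimates II: Upper Bound of $\rho$}

We now improve \eqref{B1} and \eqref{B2}.

\begin{lemma}\label{global}
For $0<t\le T$ and every integer $n\ge1$,
\[
\fm\{y:Z(t,y)>C\ep^{1/4}n\}\le K^{-6n}Et .
\]
Consequently \eqref{B1} holds with $\frac12K^{-5}Et$ on the right.
\end{lemma}

\begin{proof}
By \eqref{tail} and Lemma \ref{Ginf},
\[
\int\rho G^2\le C\nu A_1^2+C\zeta^4\|G\|_\infty^2\le C\nu\cN^2 .
\]
Let $t_0=K^{-7n}t$. Then
\[
\int\rho_0Z(t_0,y)^2dy\le\frac{t_0}{\nu^2}\int_0^{t_0}\!\!\int\rho G^2\le CEt_0 .
\]
So $Z(t_0,\cdot)\le\ep^{1/4}$ outside a set of mass at most
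$C\ep^{-1/2}Et_0\le K^{-6n}Et$. Since $\log(t/t_0)=7n\kappa/\sqrt\ep$, estimate
\eqref{clock} gives $Z(t,y)-Z(t_0,y)\le C\ep^{1/4}n$ for every $y$. This proves
the first assertion.

If $C\ep^{1/4}\le1$, the left side of \eqref{B1} is therefore at most
$\sum_{n\ge1}e^{p(n+1)}K^{-6n}Et$, which is at most $\frac12K^{-5}Et$.
\end{proof}

Lemma \ref{global} does not give \eqref{B2} when the local mass is much smaller
than $t$. The next lemma treats this case. Fix $x_0\in\T$ and $t\le T$, and set
\[
M=2\,\fm(x_0,4\ell(t)),\qquad I=\{s:KM\le s\le t/4,\ \tau(s)\ge s/2\}.
\]

\begin{lemma}\label{thin}
For every integer $j_*\ge1$, all $y\in B(x_0,2\ell(t))$ outside a set of mass at
most $C2^{-j_*/2}M$ satisfy
\[
\frac1\nu\int_I|G(X(s,y),s)|\,ds\le C\sqrt{\ep j_*} .
\]
\end{lemma}

\begin{proof}
For $Y\subset\T$ and $s\in I$, define
\[
\cN_Y^2(s)=\int_{X(s,Y)}\big(G^2+\omega^2+s\rho|v|^2+s^2|\na v|^2\big),\qquad
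\fd(Y)=\int_I\cN_Y^2\,ds .
\]
Then $\fd$ is a measure on the initial positions. By \eqref{N},
$\fd(\T)\le C\nu E\le C\ep\nu^2$.

Fix $y\in B(x_0,2\ell(t))$. Below, $x=X(s,y)$, $\ell=\ell(s)$, $m_\ell$ and
$v_\ell$ refer to the time $s\in I$. Since $s\le t/4$,
\[
m_\ell\le\fm(y,2\ell(t))\le M/2 .
\]

\emph{Step 1: reduction to the local acceleration.} Apply Lemma \ref{cauchy} with
$r=\ell(t)$. On $B(x,\ell)$ use \eqref{size} and Lemma \ref{weight}(ii). By Lemma
\ref{flow}, the rest of $B(x,\ell(t))$ carries mass at most $M$. Hence
\begin{equation}\label{red}
|G(x,s)|\le C\sqrt{m_\ell}\,|v_\ell|+Ch(s),\qquad
h=\sqrt M\,L(\ell^2/M)A_3+\frac{\sqrt M}\ell A_2+\frac{\sqrt\nu}{\ell(t)}A_1 .
\end{equation}
On $I$ we have $h\le C\cN\big(\sqrt ML(K^2s/M)/s+\sqrt\nu/\ell(t)\big)$. The square
of the bracket has integral at most $C$ over $(KM,t)$. So
$\int_Ih\,ds\le C\sqrt E\le C\sqrt\ep\,\nu$.

\emph{Step 2: mass levels.} For $j\in\mathbb Z$ let $m_j=2^jM$. If
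$m_j\le\bar\rho$, let $R_j=R_j(y)$ be the least radius with $\fm(y,R_j)=m_j$, and
put
\[
s_j=m_j\log(e+R_j^2/m_j).
\]
Otherwise put $R_j=s_j=\infty$. The sequence $s_j$ is nondecreasing and tends to
$0$ as $j\to-\infty$. So the sets $I_j=I\cap[s_j,s_{j+1})$ partition $I$. Define
\[
(\theta_j,Y_j)=\big(1,B(y,R_{j+1}/5)\big)\ \text{ for }j<0,\qquad
(\theta_j,Y_j)=(2^{-j/2},\T)\ \text{ for }j\ge0 .
\]
We claim that
\begin{equation}\label{claim}
\int_{I_j}\sqrt{m_\ell}\,|v_\ell|\,ds
\le C\theta_j\Big(\int_{I_j}\cN_{Y_j}^2ds\Big)^{1/2}+C\int_{I_j}h\,ds .
\end{equation}

Write $m=m_j$ and let $s\in I_j$. Then $m\le s\le\ell^2$. If $j<0$, then
$s/m\ge K$, so $\ell^2\le m(s/m)^3$. In this case $s<s_{j+1}$ forces
\[
R_{j+1}^2\ge2m(e^{s/2m}-e)\ge(80\ell)^2,
\]
and in particular $m_\ell\le2m$. If $j\ge0$, then $m_\ell<m$, so $R_j\ge4\ell$. In
both cases
\begin{equation}\label{both}
\sqrt{m_\ell}\le C\theta_j\sqrt m,\qquad\sqrt{m_\ell}\,L(\ell^2/m)A_3\le Ch .
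\end{equation}

We first show that
\begin{equation}\label{a}
\sqrt{m_\ell}\,|v_\ell|\le C\theta_js^{-1/2}\cN_{Y_j}+Ch\qquad(s\in I_j).
\end{equation}
For $j<0$ this is \eqref{vl}, because $B(x,8\ell)\subset X(s,Y_j)$. For $j\ge0$,
apply \eqref{osc} with $Y=B(y,R_j)$ and $r=2R_j$. Since $s\ge s_j$,
\[
|v_\ell|\le m^{-1/2}A_2+CL(R_j^2/m)A_3\le C(ms)^{-1/2}\cN_{\T},
\]
and \eqref{a} follows from \eqref{both}. By the Cauchy--Schwarz inequality,
\eqref{a} proves \eqref{claim} for the part of $I_j$ where $s\le Cs_j$.

\emph{Step 3: the remaining times.} Let $r_k=\sqrt m\exp(4^k)$, and let $k_0$ be
the least $k\ge1$ with $r_k\ge R_j$. Then $m4^{k_0}\le Cs_j$. If
$R_{j+1}<r_{k_0+2}$, then $s_{j+1}\le Cs_j$, and \eqref{claim} is proved.

Otherwise let $k_1\in(k_0,\infty]$ be the supremum of the $k$ with
$r_{k+1}\le R_{j+1}$. If $k_1$ is finite, then $s_{j+1}\le Cm4^{k_1}$. Put
$\Omega_{k_0}=B(y,r_{k_0})$ and $\Omega_i=B(y,r_i)\setminus B(y,r_{i-1})$ for
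$k_0<i\le k_1$. Define
\[
\delta_i=\fm(\Omega_i)+2^{-i}m,\qquad\sigma_k=2^k\sum_{i=k_0}^k2^i\delta_i .
\]
Then $\sum_i\delta_i\le3m$ and $\sigma_k\le3m4^k$. In particular
$\sigma_{k_0+1}\le Cs_j$, so only the times $s\ge\sigma_{k_0+1}$ remain.

For such $s$, let $k=k(s)>k_0$ be the largest $k\le k_1$ with $\sigma_k\le s$. Then
$s<\sigma_{k+1}$ if $k<k_1$, and $s<s_{j+1}$ if $k=k_1$. In either case
$s\le Cm4^k$. It follows that $r_{k-1}\ge\ell$. Indeed, $r_{k-1}\ge R_j$ if
$j\ge0$, while $r_{k-1}\ge\sqrt m\,e^{cs/m}$ with $s/m\ge K$ if $j<0$.

Let $\varphi$ be equal to $1$ on $B(x,2r_{k-1})$, equal to $0$ outside
$B(x,r_k/2)$, and affine in $\log|x-\cdot|$ in between. Then
$\|\na\varphi\|_2\le C2^{-k}$. By Lemma \ref{flow},
\[
\int\rho\varphi\ge m,\qquad\{\varphi>0\}\subset X(s,B(y,r_k)),\qquad
B(x,2r_k)\subset X(s,Y_j).
\]
The last inclusion uses $4r_k\le r_{k+1}/5$. Testing \eqref{mom} with $\varphi$
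gives $|\int\rho v\varphi|\le C2^{-k}\cN_{Y_j}$.

Next apply \eqref{osc} to each $\Omega_i$ with $i\le k$, using the mass bound
$\delta_i$ and the radius $r=2\max\{r_i,\ell\}$. Here
$L(r^2/\delta_i)\le C2^i+CL(\ell^2/m)$. Summing over $i$, we obtain
\[
m|v_\ell|\le\Big|\int\rho v\varphi\Big|+\int\rho|v-v_\ell|\varphi
\le C2^{-k}\Big(1+\frac{\sigma_k}s\Big)\cN_{Y_j}+CmL(\ell^2/m)A_3 .
\]
Since $\sigma_k\le s$, \eqref{both} gives
\[
\sqrt{m_\ell}\,|v_\ell|\le C\theta_j\,m^{-1/2}2^{-k(s)}\cN_{Y_j}+Ch .
\]
Finally,
\[
\int4^{-k(s)}ds\le Cm+\sum_{k_0<k<k_1}4^{-k}\sigma_{k+1}
\le Cm+C\sum_i\delta_i\le Cm .
\]
The Cauchy--Schwarz inequality now completes the proof of \eqref{claim}.

\emph{Step 4: covering.} For $j\le-2$ we have $m_{j+1}\le\bar\rho$, so
$R_{j+1}\le1/2$. Let $U_j$ be the set of $y$ such that
\[
\fd\big(B(y,R_{j+1}(y)/5)\big)>2^{j/2}\fd(\T).
\]
By Vitali's $5r$ covering lemma, some disjoint subfamily of these balls has
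fivefold enlargements that cover $U_j$. The subfamily has at most $2^{-j/2}$
members, and each enlargement has mass $m_{j+1}$. So $U_j$ lies in a set of mass at
most $2^{1+j/2}M$. Thus $\bigcup_{j<-j_*}U_j$ lies in a set of mass at most
$C2^{-j_*/2}M$.

For $y$ outside this set, sum the first term on the right of \eqref{claim} over
$j$. The ranges $j\ge0$ and $j<-j_*$ give geometric series, bounded by
$C\fd(\T)^{1/2}$. The range $-j_*\le j<0$ gives at most $C(j_*\fd(\T))^{1/2}$,
because the $I_j$ are disjoint. With \eqref{red} and $\fd(\T)\le C\ep\nu^2$, the
lemma follows.
\end{proof}

\begin{lemma}\label{local}
Inequality \eqref{B2} holds with $3/2$ in place of $2$.
\end{lemma}

\begin{proof}
Keep $x_0$, $t$, $M$, $I$ as above, and let $t_1=\min\{KM,t\}$. The interval
$(0,t)$ is covered by $(0,t_1]$, $I$, $[t/4,t]$ and $\{\tau(s)\le s/2\}$. By
\eqref{clock}, the last two sets contribute at most $C\sqrt\ep$ to $Z(t,y)$.

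Apply Lemma \ref{global} at time $t_1$, and Lemma \ref{thin} with
$j_*=\lceil n/\sqrt\ep\,\rceil$. For every $n\ge1$ we get
\[
\fm\{y\in B(x_0,2\ell(t)):Z(t,y)>C\ep^{1/4}n\}
\le\big(K^{-4n}+C2^{-n/(2\sqrt\ep)}\big)M .
\]
Therefore, for small $\ep$,
\[
\int_{B(x_0,2\ell(t))}\rho_0e^{pZ}dy\le e^{Cp\ep^{1/4}}\frac M2
+M\sum_{n\ge1}e^{p(n+1)}\big(K^{-4n}+C2^{-n/(2\sqrt\ep)}\big)
\le\frac32\cdot\frac M2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For small $t$, $Z$ is uniformly small, so \eqref{B1}--\eqref{B3} hold. Since
$\rho_0>0$, the ratio of the two sides of each inequality is continuous in $(x,t)$
for $t>0$. Lemma \ref{global}, Lemma \ref{local} and \eqref{Pbar} improve all three
inequalities. So they hold for all $t\le T_1$ with $t<T^*$.

Along a particle path, $f=\rho^{-\gamma}$ satisfies
\[
f'=\frac\gamma\nu\big(a+(G-\bar P)f\big).
\]
By \eqref{clock} and \eqref{B3},
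$\nu^{-1}\int_{t/2}^t(\|G\|_\infty+\bar P)\,ds\le2$. Duhamel's formula then gives
$f(t)\ge e^{-2\gamma}at/(2\nu)$, which is \eqref{Pb}.

Suppose that $T^*\le T_1$. The density is bounded near $t=0$ by smoothness, and
afterwards by \eqref{Pb}. Together with \eqref{H1}, \eqref{energy} and Poincar\'e's
inequality, this gives \eqref{conth} with $T=T^*$. That contradicts Lemma
\ref{cont}.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th4}}

For $\varrho>0$, the substitution
\begin{equation}\label{scale}
(\rho,u)(x,t)\mapsto\Big(\frac\rho\varrho,\frac{\varrho u}\mu\Big)\Big(x,\frac{\varrho t}\mu\Big)
\end{equation}
changes $(\mu,\nu,a,\cE_0)$ into
$(1,\nu/\mu,a\varrho^{\gamma+1}/\mu^2,\varrho\cE_0/\mu^2)$. For Theorems
\ref{th1}--\ref{th3} we take $\varrho=\rho^*/\eta$ and $c_0=\eta\ep/2$. In the new
variables,
\[
\rho_0\le\eta,\qquad\cE_0=\cR/\eta\le\ep\kappa/2,\qquad\|\na u_0\|_2^2\le a\cM .
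\]
The case $\cE_0=0$ is trivial.

\begin{proof}[Proof of Theorem \ref{th1}]
Consider first smooth data with $0<\rho_0\le\eta$ and $\cE_0\le\ep\kappa$. By
Proposition \ref{prop}, $\rho\le1$ on $[T_1/2,T_1]$. The mass is conserved and the
energy decreases. So the proposition can be applied again from any time in this
interval. By induction, the solution is global and smooth, and $\rho\le1$ for
$t\ge T_1/2$. With \eqref{Pb}, this gives \eqref{rhob}. By \eqref{Pbar}, $\rho$ is
bounded in $L^\infty(0,\infty;L^{4\gamma})$.

By \eqref{N}, $\|\na u\|_2+\|\sqrt\rho\,\dot u\|_2$ is bounded on $[t_0,T_1]$ for
each $t_0>0$. Restarting at time $t-T_1/2$ gives
\begin{equation}\label{late}
\|\na u(t)\|_2^2+\|\sqrt\rho\,\dot u(t)\|_2^2\le C(\gamma,a,\nu)\,\cE(t-T_1/2)
\qquad(t\ge T_1).
\end{equation}
By \eqref{mom}, $\|\na G\|_2^2+\|\na\omega\|_2^2=\|\rho\dot u\|_2^2$, so these norms
are controlled as well.

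For the decay we argue as in \cite[Lemma 3.5]{LX}, with constants that may depend
on $a$ and $\bar\rho$. After a Galilean transformation, which does not increase
the energy, we may assume $\int\rho u=0$. For $t\ge T_1/2$ we then have
$\|u\|_4\le C\|\na u\|_2$. Let $\psi=\na(-\Delta)^{-1}(\rho-\bar\rho)$. Testing the
momentum equation with $\psi$ gives
\[
\Big(\int\rho u\cdot\psi\Big)'+c\|\rho-\bar\rho\|_2^2
\le C\big(\|\omega\|_2^2+\nu^2\|\dv u\|_2^2\big).
\]
Moreover $|\int\rho u\cdot\psi|\le C\cE$, and $\cE$ is comparable to
$\|\sqrt\rho\,u\|_2^2+\|\rho-\bar\rho\|_2^2$. For a small $c'>0$, the functional
$\cE+c'\nu^{-1}\int\rho u\cdot\psi$ is thus comparable to $\cE$ and decays at a rate
$c/\nu$. With \eqref{late}, this proves \eqref{decay}.

For general data, let $k_n$ be a mollifier. Put
\[
\rho_0^n=(1-1/n)\,k_n*\rho_0+\bar\rho/n,\qquad
u_0^n=k_n*(\sqrt{\rho_0}\,u_0)/\sqrt{\rho_0^n}.
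\]
Then $0<\rho_0^n\le\eta$, $\rho_0^n\to\rho_0$ in $L^q$ for all $q<\infty$, and
$\sqrt{\rho_0^n}\,u_0^n\to\sqrt{\rho_0}\,u_0$ in $L^2$. The energies converge, so
the preceding bounds hold uniformly for large $n$.

We now use Lions's compactness theorem \cite[Theorem 5.1]{L}; see also \cite{FNP}.
It applies because the energies are bounded, the densities are bounded in
$L^\infty(0,\infty;L^{4\gamma})$, and the initial densities converge in $L^1$. A
subsequence converges to a weak solution, with $\rho^n\to\rho$ in
$C([0,T];L^{2\gamma})$ for every $T$. All the bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We now take $u_0^n=k_n*u_0$. For large $n$ the energy $E$ of the approximate data
is at most $2\cE_0$. It suffices to prove the bounds for these smooth solutions.
Estimates \eqref{H1} and \eqref{late} control $u$ in $L^\infty(0,\infty;H^1)$.

We have $T_1A_1^2(0)\le C\nu^2(1+\cM)$. Put $t_0=T_1K^{-2}(1+\cM)^{-1}$. By Lemma
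\ref{Ginf}, \eqref{tau} and \eqref{H1},
\[
\frac1\nu\int_0^{t_0}\|G\|_\infty ds\le Ce^{C\kappa}A_1(0)\sqrt{t_0}\le\ep .
\]
Using \eqref{clock} on $(t_0,T_1)$, we get
\[
\frac1\nu\int_0^{T_1}\|G\|_\infty ds\le\beta:=
C\ep^{1/4}+C\kappa^{-1}\sqrt{E\log(e+\cM)} .
\]
By \eqref{rhoZ}, $\rho\le\eta e^{1+\beta}$ on $[0,T_1]$. Since $\rho\le1$
afterwards, this proves \eqref{rhoH1}.

If \eqref{second} holds, then $\beta\le C\ep^{1/4}$. Apply \eqref{clock} to the
second half of each later interval of length $T_1$. This gives
\begin{equation}\label{zl}
\frac1\nu\int_s^t\|G\|_\infty\le C\ep^{1/4}\Big(1+\frac{t-s}{T_1}\Big)
\qquad(0\le s<t).
\end{equation}
We conclude by Zlotnik's argument \cite{Z}. As long as $\rho\le2\eta$, we have
$\bar P\le a(2\eta)^{\gamma-1}\bar\rho\le\frac12P(2\eta)$. Let
$\rho_1=2\eta(3/4)^{1/\gamma}>\eta$. Where $\rho\ge\rho_1$,
\[
(P-\bar P)/\nu\ge P(2\eta)/(4\nu)\ge c/T_1 .
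\]
Suppose that a particle has density $\rho_1$ at time $s$ and at least $\rho_1$ on
$[s,t]$. Then \eqref{zl} gives, at time $t$,
\[
\log(\rho/\rho_1)\le C\ep^{1/4}+(C\ep^{1/4}-c)(t-s)/T_1 .
\]
After decreasing $\ep$, the density never reaches $2\eta$.

If $\rho_0\equiv\eta$, then $\bar P\ge P(\eta)$ by Jensen's inequality. So
$(P-\bar P)/\nu\le-c/T_1$ where $\rho\le3\eta/4$. The same argument gives
$\rho\ge\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Smooth positive data were treated in the proof of Theorem \ref{th1}. In general,
use the approximation from the proof of Theorem \ref{th2}. The $\rho_0^n$ are
bounded in $W^{1,q}$. By \eqref{rhoH1}, \eqref{H1} and the restarts, \eqref{conth}
holds uniformly in $n$ for each $T$. Lemma \ref{cont} then shows that the limit
satisfies \eqref{strong}. Uniqueness in this class is known; see \cite{Ge} and
\cite[Theorem 1.3]{LX}.
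\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Choose $\rho^*$ with $a(\rho^*)^{\gamma+1}/\mu^2=n^2$, where $n$ is large. Apply
\eqref{scale} with $\varrho=\rho^*$, followed by a parabolic dilation. The problem
becomes \eqref{ns} on the torus of side $n$, with $\mu=a=1$ and $\rho_0\equiv1$.
There $\cR=\cE_0$ and $\cM=\|\na u_0\|_2^2$.

In this proof $r$ is the Euclidean radius. Fix $\phi_0\in C_c^\infty((0,1))$ with
$\|\phi_0(r)x^\perp\|_2^2=2$. Take
\[
u_0=\sqrt E\,\phi_0(r)x^\perp,\qquad E=C_1\nu .
\]
Then $\cE_0=E$ and $\cM\le CE$. Suppose that, for every large $n$, there is a weak
solution with $1/2\le\rho^n\le2$.

\emph{Step 1: passage to the plane.} Let $(\rho,u)$ be the maximal smooth solution
in $\mathbb R^2$ with data $(1,u_0)$. Then $(\rho-1,u)$ is continuous on $[0,T^*)$
with values in every $H^k$. By uniqueness, it is invariant under rotations.

Fix $T<T^*$ and cut off $(\rho-1,u)$ at radius $n/4$. The result solves \eqref{ns}
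on the torus of side $n$, with the same data, up to errors that tend to zero in
$L^\infty(0,T;L^2)$. Compare it with the weak solution by the relative energy
inequality \cite{FJN}. Both densities are bounded above and below, and the
derivatives of the cut-off solution are bounded, uniformly in $n$. Gr\"onwall's
lemma therefore gives $\rho^n\to\rho$ in $L^\infty(0,T;L^2_{\rm loc})$. Hence
$1/2\le\rho\le2$ on $[0,T^*)$.

With this bound, the derivation of \eqref{sys} holds in the plane, with $\zeta=0$
and with $P(1)$ in place of $\bar P$. It gives \eqref{conth} on bounded time
intervals. The argument of Lemma \ref{cont} then shows that $T^*=\infty$.

\emph{Step 2: the swirl persists.} The particles at radius $r$ at time $t$ come
from the radius $r_0$ given by $\pi r_0^2=\int_{B_r}\rho$. So $r/r_0$ lies in
$[2^{-1/2},2^{1/2}]$, and $|\partial_rr_0|\le C$. The field $w=\phi_0(r_0)x^\perp$
is supported in $B_2$ and is uniformly Lipschitz. It satisfies $\dv w=0$ and
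$u\cdot\dot w=0$. Therefore
\[
\Big|\Big(\int\rho u\cdot w\Big)'\Big|=\Big|\int\omega\curl w\Big|\le C\|\omega\|_2 .
\]
Initially $\int\rho u\cdot w=2\sqrt E$. By \eqref{energy}, there is $t_0\in(0,1]$,
independent of $\nu$ and $E$, such that $\int\rho u\cdot w\ge\sqrt E$ on $[0,t_0]$.
Hence $\int_{B_2}\rho|u|^2\ge cE$ on $[0,t_0]$.

\emph{Step 3: a virial identity.} Let $\chi(r)\ge0$ be smooth, compactly supported
and equal to $1$ on $B_2$. Let $u_r$ be the radial velocity. Then
\[
\Big(\int\rho\chi\,u\cdot x\Big)'=\int\rho\big(\chi|u|^2+r\chi'u_r^2\big)
-\int G\dv(\chi x).
\]
By rotational symmetry, $\|u_r/r\|_2\le\|\dv u\|_2$. Also
$\|G\|_2\le\nu\|\dv u\|_2+C\sqrt E$. Integrating over $(0,t_0)$ and using
\eqref{energy}, we obtain
\[
ct_0E\le C\big(\sqrt{\nu E}+E/\nu\big)\le CE\big(C_1^{-1/2}+C_1^{-1}\big).
\]
This is false for large $C_1$. So for some $n$ no such weak solution exists.
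\end{proof}

\end{document}
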